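# Cyclic sieving for closed walks in alcoves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandersson, Linusson and Potka proved that circular Dyck paths of bounded width exhibit cyclic sieving with the major index. They conjectured a refinement by the number of valleys. These paths are closed walks in an alcove of type $A_1$. We prove the refinement, and prove it for alcoves of type $A$ in every rank. We also extend the unrefined theorem to every minuscule weight of every irreducible root system.

## 1. Introduction

### 1.1 Known results

Let the cyclic group $C_N$ act on a finite set $X$ carrying a statistic $\operatorname{maj}$. We say that $X$ *sieves* if, for every $m\mid N$ and every primitive $m$-th root of unity $\zeta$, the sum $\sum_{x\in X}\zeta^{\operatorname{maj}x}$ is the number of elements fixed by the subgroup of order $m$. This is the cyclic sieving phenomenon of [RSW].

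For a word $v=v_1\cdots v_N$, let $\operatorname{maj}v$ be the sum of the $j<N$ with $v_j>v_{j+1}$. A *cyclic descent* is a $j\le N$ with $v_j>v_{j+1}$, where $v_{N+1}=v_1$. Their number is $\operatorname{cdes}v$, and their sum is $\operatorname{maj}v$ modulo $N$.

The set $\mathrm{CDP}(n,w)$ of *circular Dyck paths* consists of the integer sequences $(a_i)_{i\in\mathbb Z/n}$ with $0\le a_i<w$ and $a_{i+1}\le a_i+1$. The major index of a path is that of its word
$$1^{a_n+1-a_1}\,2\;1^{a_1+1-a_2}\,2\cdots1^{a_{n-1}+1-a_n}\,2 .$$
A *valley* is an index $i$ with $a_{i+1}\le a_i$. Valleys correspond to cyclic descents of the word.

The main theorem of [ALP] says that $\mathrm{CDP}(n,w)$ sieves under cyclic shift of $(a_i)$. The last section of that paper proposes, on computer evidence, a refinement by the number of valleys. To my knowledge, neither this refinement nor a higher-rank version has appeared. The closest results are these.

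- Words of fixed content sieve under rotation [RSW]. Ahlbach and Swanson [AS] refined this by cyclic descent type, and hence by $\operatorname{cdes}$. These words are not confined by walls.
- Kuniba and Takagi [KT] found a product formula for the major index on binary words of fixed periodic soliton content. Section 3 relates this to circular Dyck paths.
- Fontaine and Kamnitzer [FK] proved cyclic sieving for minuscule walks from $0$ to $0$ in a Weyl chamber, under promotion. See [PPSS, HKP] for later work in that direction. Both the sets and the action differ from ours.
- Gossow [Go] constructs sieving polynomials for any "Lyndon-like" family from its cardinalities. This does not determine whether a given statistic sieves.

### 1.2 New results in type A

Fix integers $K>r\ge2$ and put
$$\mathcal A=\{x\in\mathbb Z^r: x_1<x_2<\dots<x_r<x_1+K\}\big/\mathbb Z(1,\dots,1).$$
A *closed walk* of length $N=rn$ is a pair $(x;v)$, where $v$ is a word containing each of $1,\dots,r$ exactly $n$ times and $x+e_{v_1}+\dots+e_{v_j}\in\mathcal A$ for $0\le j\le N$. The group $C_N$ acts by the rotation
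$$(x;v)\mapsto(x+e_{v_1};\,v_2\cdots v_Nv_1).$$
Let $F_n(t,q)=\sum t^{\operatorname{cdes}v}q^{\operatorname{maj}v}$, summed over these walks.

**Theorem 1.** *Let $m\mid rn$ and let $\zeta$ be a primitive $m$-th root of unity. Then*
$$F_n(t,\zeta)=\begin{cases}F_{n/m}(t^m,1)&\text{if } m\mid n,\\0&\text{otherwise.}\end{cases}\tag{1}$$
*Equivalently, for every $k$, the closed walks with $k$ cyclic descents sieve under $C_{rn}$.*

The two statements are equivalent because the walks fixed by the subgroup of order $m$ are the $m$-fold repetitions of closed walks, and repetition multiplies $\operatorname{cdes}$ by $m$.

Identity (1) does not hold orbit by orbit. For $r=3$ and $K=5$ we have $F_1(t,1)=3t+9t^2$. In the coefficient of $t^2$ in $F_2(t,-1)$, the symmetric orbit of $123123$ contributes $-3$ and the free orbit of $221133$ contributes $+6$.

The *level* of a word of content $(n,\dots,n)$ is the least value of $K-r$ for which it is the word of a closed walk.

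**Corollary 2.**

1. *The closed walks with $k$ cyclic descents and last letter $r$ sieve under $C_n$, whose generator rotates a walk just past its first letter $r$.*
2. *For all $n,w,k$, the paths in $\mathrm{CDP}(n,w)$ with $k$ valleys sieve under cyclic shift.*
3. *The words of content $(n,\dots,n)$ with given level and given $\operatorname{cdes}$ sieve under rotation.*

Part 2 is the conjecture of [ALP]. Summing it over $k$ gives their main theorem.

### 1.3 New results for all minuscule weights

Let $\Phi$ be an irreducible reduced root system with Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_\ell$ and highest root $\theta$. Normalize $(\theta,\theta)=2$, and put $\alpha^\vee=2\alpha/(\alpha,\alpha)$ and $\alpha_0=-\theta$. Write $Q,P,Q^\vee,P^\vee$ for the root, weight, coroot and coweight lattices. For a positive integer $K$, put
$$h_i(x)=(x,\alpha_i^\vee)+K\delta_{i0},\qquad \mathcal A=\{x\in P: h_i(x)>0\text{ for }0\le i\le\ell\}.$$

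Let $\omega\neq0$ be a minuscule weight and let $B=W\omega$. Thus $(v,\alpha^\vee)\in\{0,\pm1\}$ for all $v\in B$ and $\alpha\in\Phi$. For $0\le i\le \ell$, draw an $i$-arrow $v\to v+\alpha_i$ whenever $(v,\alpha_i^\vee)=-1$. Let $H(u,v)$ be the least number of $0$-arrows on a directed path from $u$ to $v$. Define
$$\operatorname{maj}(v_1\cdots v_N)=\sum_{j=1}^{N-1}j\,H(v_j,v_{j+1}).$$

**Theorem 3.** *For all $\Phi,\omega,K,N$, the closed walks of length $N$ in $\mathcal A$ with steps in $B$, with arbitrary starting point, sieve under rotation.*

In type $A_{r-1}$, with $\alpha_i=e_{i+1}-e_i$ and $B=\{e_1,\dots,e_r\}$, these are the walks and the major index of §1.2.

In type $C_r$ we obtain the closed walks on partitions inside a rectangle, where each step adds or removes a box. The statistic is then the ordinary major index for the order $-e_1<\dots<-e_r<e_r<\dots<e_1$.

The theorem also covers all exterior powers in type $A$, the spin weights in types $B$ and $D$, the vector weight in type $D$, and the minuscule weights of $E_6$ and $E_7$. I do not know whether it always refines by the cyclic sum $\sum_{j\in\mathbb Z/N}H(v_j,v_{j+1})$, as it does in Theorem 1.

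## 2. Proof of Theorem 1

We convert closed walks into periodic subsets of $\mathbb Z$. These are counted by a coefficient of a determinant, which we evaluate at roots of unity. We write $[\,\cdot\,]$ for the indicator of a condition.

### 2.1 Two symmetries

Rotation preserves $\operatorname{cdes}$ and lowers $\operatorname{maj}$ by $\operatorname{cdes}$ modulo $N$. Hence $F_n(t,\zeta)$ is a polynomial in $t^m$.

Let $\tau$ replace $x$ by $(x_2,\dots,x_r,x_1+K)$ and each letter $a$ by $a'\equiv a-1\pmod r$. This permutes the closed walks. For letters $a,b$ we have
$$[a'>b']=[a>b]+[a=1]-[b=1].$$
Summing around the word shows that $\tau$ preserves $\operatorname{cdes}$ and raises $\operatorname{maj}$ by $n$ modulo $N$. So $F_n(t,\zeta)=\zeta^nF_n(t,\zeta)$, which proves (1) when $m\nmid n$.

From now on assume $m\mid n$, and put
$$\eta=\zeta^{1+2+\dots+m}=(-1)^{m-1}.$$

### 2.2 Inserting bars

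Let gap $j$ be the place just after $v_j$, for $1\le j\le N$. A *$k$-barred walk* is a closed walk with $k$ bars placed in its gaps, with at least one bar at each cyclic descent. A gap may hold several bars. The weight of a barred walk is $\zeta$ raised to the sum of the gap numbers of its bars.

Let $R_{k,n}(\zeta)$ be the total weight of the $k$-barred walks. Then
$$\sum_{k\ge1}R_{k,n}(\zeta)t^k=\frac{F_n(t,\zeta)}{\prod_{j=1}^N(1-t\zeta^j)}=\frac{F_n(t,\zeta)}{(1-t^m)^{N/m}}.\tag{2}$$
This is a series in $t^m$. Comparing it with (2) for $n/m$ and the root of unity $1$, it suffices to prove
$$R_{k,n}(\zeta)=R_{k/m,\,n/m}(1)\qquad\text{whenever } m\mid k.\tag{3}$$

Fix such a $k$. View a barred walk as a sequence of $N+k$ symbols beginning with a letter, together with a starting point. The exponent in its weight counts the pairs consisting of a letter and a later bar.

Moving the first symbol to the end changes this count by $-k$ or by $N$. So the weight is constant under rotation of the symbols. In each rotation class, the sequences beginning with a letter and those ending with a bar occur in the ratio $N:k$. Therefore
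$$R_{k,n}(\zeta)=\frac Nk\,Z,$$
where $Z$ is the total weight of the closed walks written as $u_1|u_2|\cdots|u_k|$, with each $u_j$ weakly increasing and possibly empty.

### 2.3 Periodic sets

Let $x^{(j)}\in\mathbb Z^r$ be the position after $u_1\cdots u_j$. Extend to all $j\in\mathbb Z$ by $x^{(j+k)}=x^{(j)}+(n,\dots,n)$. In each $u_j$ the coordinates move in the order $1,\dots,r$. So the arrays that occur are exactly those satisfying
$$x^{(j)}_i\le x^{(j+1)}_i<x^{(j)}_{i+1}\quad(i<r),\qquad x^{(j)}_r\le x^{(j+1)}_r<x^{(j+1)}_1+K.$$
Put $z_{jr+i}=x_i^{(j)}+jK$ for $1\le i\le r$, and put $M=kK+n$. The conditions become
$$z_s+K\le z_{s+r}<z_{s+1}+K,\qquad z_{s+rk}=z_s+M\qquad(s\in\mathbb Z).\tag{4}$$
Thus $Z$ is a sum over the solutions of (4), taken modulo addition of a constant.

Every solution is strictly increasing. Its set of values $S$ is $M$-periodic and has $rk$ residues modulo $M$. For an increasing sequence, the inequalities in (4) are equivalent to:

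> **(W)** Any $K$ consecutive integers contain at most $r$ elements of $S$, and any $K-1$ consecutive integers contain at least $r-1$.

Let $\mathcal S_{k,n}$ be the family of $M$-periodic sets with $rk$ residues that satisfy (W). Let $\Sigma S$ be the sum of the residues of $S$. It is well defined modulo $m$, since $m\mid M$. The exponent in the weight is
$$\sum_{j=1}^k\sum_{i=1}^r\bigl(x_i^{(j)}-x_i^{(0)}\bigr)\equiv\Sigma S-rK(1+\dots+k)\pmod m.$$

Among the solutions with $0\le z_0<M$, each class modulo constants occurs $M$ times and each set $S$ occurs $rk$ times. Since $\zeta^{1+\dots+k}=\eta^{k/m}$, we obtain
$$R_{k,n}(\zeta)=\frac{r^2n}{kK+n}\;\eta^{rKk/m}\sum_{S\in\mathcal S_{k,n}}\zeta^{\Sigma S}.\tag{5}$$

### 2.4 A determinant

On the space with basis $(e_p)_{p\in\mathbb Z/M}$, define
$$Ue_p=a\,e_{p+1},\qquad Ve_p=b\,\zeta^pe_{p-K+1},\qquad D_M(a,b;\zeta)=\det(I+U+V),$$
where $a,b$ are indeterminates. This is a Kasteleyn determinant for lozenge tilings of a torus. For $\zeta=1$ it is a three-line circulant, in which Loehr, Warrington and Wilf [LWW] showed that no cancellation occurs. We need the exact sign.

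**Lemma 4.** *Put $c=k(K-r)-(r-1)n$. The coefficient of $a^cb^{rk}$ in $D_M(a,b;\zeta)$, taken as $0$ if $c<0$, equals*
$$(-1)^{c+r-1}\sum_{S\in\mathcal S_{k,n}}\zeta^{\Sigma S}.$$

*Proof.* The terms of the determinant correspond to the bijections $\pi:\mathbb Z\to\mathbb Z$ with $\pi(p+M)=\pi(p)+M$ and $\pi(p)-p\in\{0,1,1-K\}$. Consider one that has, in each period, $c$ moves by $1$ and $rk$ moves by $1-K$. Put
$$S=\{p:\pi(p)=p+1-K\},\qquad f(p)=[\pi(p-1)=p],\qquad g(p)=|S\cap\{p,\dots,p+K-2\}|.$$
Its term is $\pm\zeta^{\Sigma S}a^cb^{rk}$.

The cut between $p-1$ and $p$ is crossed $f(p)$ times to the right and $g(p)$ times to the left. Since $\pi$ is a bijection, $g-f$ is constant. Its sum over a period is $(K-1)rk-c=(r-1)M$. Hence $f=g-(r-1)$.

It follows that $S$ determines $\pi$ and that $g\ge r-1$. Moreover,
$$|S\cap\{p,\dots,p+K-1\}|-(r-1)=[p\in S]+f(p+1)=f(p)+[p+K-1\in S].\tag{6}$$
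The middle expression counts the nontrivial moves leaving $p$, so it is at most $1$. Thus $S$ satisfies (W).

Conversely, given $S\in\mathcal S_{k,n}$, define $f=g-(r-1)\ge0$. Then (6) holds, and its common value is $0$ or $1$. Its last two expressions count the prescribed moves leaving and entering $p$. These moves, with all other points fixed, therefore define a bijection $\pi$. The sum of $f$ over a period is $c$, as required.

It remains to find the sign. Let $\operatorname{inv}\pi$ count the pairs $p<p'$ with $\pi(p)>\pi(p')$, modulo simultaneous translation by $M$. The map $p\mapsto\pi(p)+r-1$ has mean displacement zero. It is therefore an element of the affine symmetric group, and its Coxeter length is $\operatorname{inv}\pi$ [BB, Prop. 8.3.1]. So the sign of $\pi$ on $\mathbb Z/M$ is $(-1)^{\operatorname{inv}\pi+(M-1)(r-1)}$.

The inversions are exactly the pairs with $p'\in S$, $p\notin S$ and $p'-K+1\le p<p'$. For $p'\in S$, condition (W) shows that this range contains exactly $r-1$ elements of $S$. Hence $\operatorname{inv}\pi=rk(K-r)$. Finally,
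$$rk(K-r)+(kK+n-1)(r-1)\equiv c+r-1\pmod 2.\qquad\square$$

**Lemma 5.** $D_M(a,b;\zeta)=D_{M/m}(\eta a^m,\eta^Kb^m;1)$.

*Proof.* We have $VU=\zeta UV$, so the $q$-binomial theorem gives $(U+V)^m=U^m+V^m$. Conjugation by $U^{-1}V$ multiplies both $U$ and $V$ by $\zeta$. Therefore
$$D_M(a,b;\zeta)^m=\prod_{j=0}^{m-1}\det\bigl(I+\zeta^j(U+V)\bigr)=\det(I+\eta U^m+\eta V^m).$$

Now $U^me_p=a^me_{p+m}$ and $V^me_p=\eta^{K-1}b^me_{p-m(K-1)}$. The last matrix thus splits into $m$ blocks, one for each residue of $p$ modulo $m$. Each block has determinant $D_{M/m}(\eta a^m,\eta^Kb^m;1)$.

The two polynomials in the lemma have the same $m$-th power, and both have constant term $1$. So they are equal. $\square$

Write $k=mk'$, $n=mn'$ and $c=mc'$. Take the coefficient of $a^cb^{rk}$ in Lemma 5, and apply Lemma 4 to both sides. Since $(-1)^{c'}\eta^{c'}=(-1)^c$, we get
$$\sum_{S\in\mathcal S_{k,n}}\zeta^{\Sigma S}=\eta^{rKk'}\,|\mathcal S_{k',n'}|.$$
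Substituting in (5) gives
$$R_{k,n}(\zeta)=\frac{r^2n'}{k'K+n'}\,|\mathcal S_{k',n'}|=R_{k',n'}(1).$$
This is (3), and Theorem 1 follows. $\square$

## 3. Consequences

### Proof of Corollary 2

**Part 1.** Let $m\mid n$. The map $\tau$ preserves $t^{\operatorname{cdes}}\zeta^{\operatorname{maj}}$ and permutes the possible last letters cyclically. So the walks ending in $r$ contribute
$$\tfrac1rF_n(t,\zeta)=\tfrac1rF_{n/m}(t^m,1).$$
Again by $\tau$, the right side enumerates, by $\operatorname{cdes}$, the $m$-fold repetitions of walks ending in $r$. These are the fixed points of the subgroup of order $m$.

**Part 2.** Take $r=2$ and $K=w+2$. For a walk ending in $2$, let $a_i$ be the value of $x_2-x_1-2$ just after the $i$-th letter $2$. This is a bijection onto $\mathrm{CDP}(n,w)$. It preserves the word and turns the action of part 1 into cyclic shift.

**Part 3.** For $i\in\mathbb Z/r$, let $\varepsilon_i$ be the largest excess of letters $i$ over letters $i+1$ in a prefix of $v$. Put $x_{r+1}=x_1+K$. Then $(x;v)$ is a closed walk exactly when $x_{i+1}-x_i-1\ge\varepsilon_i$ for all $i$.

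The left sides of these inequalities sum to $K-r$. So $v$ has level $l=\sum_i\varepsilon_i\geq 1$, and for $l\le K-r$ it has $\binom{K-1-l}{r-1}$ starting points. This number does not depend on $n$, and it equals $1$ when $l=K-r$. Induction on $K$ now gives (1) for the words of each fixed level. Since level is invariant under rotation and repetition, this is the required sieving. $\square$

### A finer refinement in rank one

Let $v$ be a word with $n$ ones and $n$ twos, read cyclically. Delete all its factors $21$ simultaneously, or equivalently shorten every maximal run by one letter. Repeat until nothing remains. If $k_i$ factors are deleted in round $i$, call $\kappa=(k_1,\dots,k_h)$ the *type* of $v$. Then $k_1=\operatorname{cdes}v$. The type is the conjugate of the soliton content in the periodic box-ball system.

**Proposition 6.** *The paths of any given type in $\mathrm{CDP}(n,w)$ sieve under cyclic shift.*

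The evaluation (7) below can also be deduced from the product formula of [KT], so here I claim only the application to circular Dyck paths. We give a direct proof.

*Proof.* Let $G_\kappa(q)=\sum q^{\operatorname{maj}v}$ over the words of type $\kappa$. For $m\mid2n$ we claim that
$$G_\kappa(\zeta)=G_{\kappa/m}(1),\tag{7}$$
where the right side is $0$ unless $m$ divides every $k_i$.

If $m\nmid k_1$, rotation shows that the left side vanishes. Suppose $m\mid k_1$. If $h=1$, the only words are $(12)^n$ and $(21)^n$, and both sides equal $2$.

If $h>1$, put $n'=n-k_1$ and $\kappa'=(k_2,\dots,k_h)$. Replacing each factor $21$ by a bar is a bijection from rotation classes of words of type $\kappa$ to rotation classes of $k_1$-barred words of type $\kappa'$. A class with $s$ rotational symmetries contains $2n/s$ words, and its image contains $2n'/s$ barred words beginning with a letter.

Bars in gaps $g_1\le\dots\le g_{k_1}$ correspond to descents at $g_i+2i-1$. The two sums differ by $k_1^2$, so the weights agree. As in (2), we get
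$$G_\kappa(\zeta)=\frac n{n'}\,G_{\kappa'}(\zeta)\cdot\Bigl(\text{coefficient of }t^{k_1-k_2}\text{ in }(1-t^m)^{-2n'/m}\Bigr).$$
Comparing with the same formula for $\kappa/m$ at $q=1$ proves (7) by induction on $h$.

Each round of deletion lowers the maximum of $x_2-x_1$ by one and preserves its minimum. So a word of type $\kappa$ or $\kappa/m$ has exactly $\max(0,w+1-h)$ starting points, and (7) also holds for closed walks. The map $\tau$ preserves type, and $m$-fold repetition multiplies type by $m$. The proof of Corollary 2, parts 1 and 2, now applies. $\square$

## 4. Proof of Theorem 3

Fix $m\mid N$ and a primitive $m$-th root of unity $\zeta$. Let $f_N(q)=\sum q^{\operatorname{maj}}$ over the closed walks of length $N$. We must show that $f_N(\zeta)=f_{N/m}(1)$. We will express the two sides as traces of conjugate operators.

We use the following standard facts [Bou, Ch. VI §§1–2 and Ch. VIII §7].

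- The lattice $Q^\vee$ is even, is contained in $Q$, and is dual to $P$. The lattice $P^\vee$ is dual to $Q$.
- The reflections $s_ix=x-h_i(x)\alpha_i$ generate $W_K=W\ltimes KQ^\vee$. Each orbit meets $\{x:h_i(x)\ge0\text{ for all }i\}$ exactly once, and interior points have trivial stabilizer.
- The group $W\ltimes P^\vee$ is generated by the reflections in the walls of the simplex $\{y:(y,\alpha_i)+\delta_{i0}>0\text{ for all }i\}$, together with the finite stabilizer of that simplex.
- Every vector in $\omega+Q$ has length at least $|\omega|$.

We first check that $H$ is finite. Suppose that a nonempty set $B'\subseteq B$ is closed under outgoing arrows. Then $\sum_{v\in B'}(v,\alpha_i^\vee)\ge0$ for all $i$. A positive combination of the $\alpha_i^\vee$ vanishes, so all these sums are zero. Hence $B'$ is stable under the simple reflections, and $B'=B$.

### 4.1 Strings

Fix $i$, and call $(v,\alpha_i^\vee)$ the *sign* of $v\in B$. In a word of $B^N$, match the letters of signs $+$ and $-$ as opening and closing brackets. The unmatched letters have signs $-^a+^b$.

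To *raise* the word, add $\alpha_i$ to its last unmatched letter of sign $-$. This leaves the matching unchanged. It partitions $B^N$ into *$i$-strings*, along which the unmatched signs run from $-^{a+b}$ to $+^{a+b}$.

These are the usual crystal strings. The next lemma is the grading modulo $N$ used for loop crystals in [GL].

**Lemma 7.** *Raising lowers $\operatorname{maj}$ by $\delta_{i0}$ modulo $N$.*

*Proof.* Let $v\in B$ have sign $-$. We claim that
$$\begin{aligned}H(v+\alpha_i,u)&=H(v,u)-\delta_{i0}&&\text{if $u$ does not have sign }-,\\ H(u,v+\alpha_i)&=H(u,v)+\delta_{i0}&&\text{if $u$ does not have sign }+.\end{aligned}$$

Suppose a $j$-arrow with $j\ne i$ leaves a vertex of sign $-$. Since $(\alpha_j,\alpha_i^\vee)\le0$ and all signs are at least $-1$, we must have $\alpha_j\perp\alpha_i$. So in the first case every path from $v$ to $u$ contains an $i$-arrow, and all arrows before the first one are orthogonal to it. That arrow can be moved to the front, which proves the first identity. The second follows in the same way, by moving the last $i$-arrow of a path from $u$ to $v+\alpha_i$ to the end.

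If raising changes $v_j$, then $v_{j-1}$ does not have sign $+$ and $v_{j+1}$ does not have sign $-$. So $\operatorname{maj}$ changes by $(j-1)\delta_{i0}-j\delta_{i0}$ if $j<N$, and by $(N-1)\delta_{i0}$ if $j=N$. $\square$

### 4.2 Unrestricted words

Let $\chi(\lambda)=\sum\zeta^{\operatorname{maj}v}$ over the words $v\in B^N$ with sum $\lambda$. Let $\nu(\mu)$ be the number of words in $B^{N/m}$ with sum $\mu$. The next lemma is a combinatorial counterpart of the evaluation of fusion products at roots of unity in [FK].

**Lemma 8.** *We have $\chi(m\mu)=\nu(\mu)$ for $\mu\in P$, and $\chi(\lambda)=0$ for $\lambda\notin mP$.*

*Proof.* The weight $\zeta^{\operatorname{maj}}$ is multiplicative over consecutive blocks of length $m$, so we may assume $N=m$. We claim that for every element $y\mapsto\sigma y+\gamma$ of $W\ltimes P^\vee$ and every $\lambda\in m\omega+Q$,
$$\chi(\sigma\lambda)=\zeta^{(\gamma,\;\sigma\lambda-m\omega)}\chi(\lambda).\tag{8}$$
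The exponent is an integer, and its class modulo $m$ does not change if $\omega$ is replaced by another element of $B$. It follows that (8) is preserved under composition. So it suffices to check generators.

The wall reflections have $\sigma=s_{\alpha_i}$ and $\gamma=\delta_{i0}\theta$. Reversing each $i$-string sends the words of sum $\lambda$ bijectively to those of sum $\sigma\lambda$. By Lemma 7 it changes $\operatorname{maj}$ by $\delta_{i0}(\lambda,\alpha_0^\vee)=(\gamma,\sigma\lambda)$ modulo $m$. Since $(\theta,\omega)\in\mathbb Z$, this gives (8).

An element stabilizing the simplex permutes its walls, say by $i\mapsto i'$. Then
$$\alpha_{i'}=\sigma\alpha_i,\qquad \delta_{i'0}=\delta_{i0}-(\gamma,\sigma\alpha_i).$$
Thus $\sigma$ sends $i$-arrows to $i'$-arrows, and $H(\sigma u,\sigma v)=H(u,v)-(\gamma,\sigma(v-u))$. Summation by parts shows that applying $\sigma$ to every letter of a word of sum $\lambda$ raises $\operatorname{maj}$ by $(\gamma,\sigma\lambda-m\sigma v_m)$. This proves (8).

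Now apply (8) to translations. If $\chi(\lambda)\ne0$, then $(\gamma,\lambda-m\omega)\in m\mathbb Z$ for all $\gamma\in P^\vee$. Hence $\lambda/m\in\omega+Q$, and so $|\lambda|\ge m|\omega|$.

But $\lambda$ is a sum of $m$ vectors of length $|\omega|$, so these vectors must all be equal. Thus $\lambda=mv$ for some $v\in B$. For such $\lambda$ the only word is constant, and it has major index $0$. $\square$

### 4.3 The reflection principle

Put $\psi(x)=|x|^2/2K$. A direct computation gives $\psi(s_ix)-\psi(x)=\delta_{i0}h_0(x)$. Hence $\psi(gx)-\psi(x)\in\mathbb Z$ for $x\in P$ and $g\in W_K$.

The following is the reflection principle of [GZ], in the graded form of [SS].

**Lemma 9.** $\displaystyle f_N(\zeta)=\sum_{x\in\mathcal A}\sum_{g\in W_K}\det(g)\,\zeta^{\psi(x)-\psi(gx)}\chi(gx-x).$

*Proof.* Fix $x$. The inner sum runs over pairs $(g,v)$, where $v$ is an unrestricted walk from $x$ to $y=gx$. Such a pair has weight $\det(g)\zeta^{\operatorname{maj}v+\psi(x)-\psi(y)}$. If the walk stays in $\mathcal A$, then $g=1$ and the walk is closed.

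Otherwise, its first point outside $\mathcal A$ lies on a wall $h_i=0$. Choose the least such $i$ and put $p=h_i(x)$. The step reaching this wall is the $p$-th unmatched letter of sign $-$. Move along the $i$-string so as to change the unmatched signs
$$\text{from}\quad -^p\,-^{a}\,+^{b}\quad\text{to}\quad -^p\,-^{b}\,+^{a}.$$

The walk is unchanged up to its first exit. Since $h_i(y)=b-a$, the new endpoint is $s_iy$. By Lemma 7, $\operatorname{maj}$ changes by $\delta_{i0}h_i(y)=\psi(s_iy)-\psi(y)$ modulo $N$. Replacing $g$ by $s_ig$ therefore gives an involution that negates the weight. $\square$

### 4.4 Modular invariance

Write $\mathbf e(s)=\exp(2\pi\sqrt{-1}\,s)$. Consider the complex vector space with basis $\langle x\rangle$, for $x\in P/KQ^\vee$. For integers $a,b$, define
$$E_{a,b}\langle x\rangle=\sum_{\mu\in P}\nu(\mu)\,\mathbf e\!\left(\frac{b\,(2x+a\mu,\mu)}{2K}\right)\langle x+a\mu\rangle .$$
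This operator commutes with $W$, because $\nu$ is $W$-invariant.

Let $\Theta(a,b)$ be its trace on the subspace of $W$-anti-invariants. That subspace has the basis $\sum_{\sigma\in W}\det(\sigma)\langle\sigma x\rangle$, for $x\in\mathcal A$. Hence
$$\Theta(a,b)=\sum_{x\in\mathcal A}\ \sum_{g\in W_K}\det(g)\sum_{\mu:\;gx=x+a\mu}\nu(\mu)\,\mathbf e\!\left(\frac{b\,(2x+a\mu,\mu)}{2K}\right).$$

Write $\zeta=\mathbf e(-j/m)$ with $\gcd(j,m)=1$. If $gx=x+m\mu$, then
$$\zeta^{\psi(x)-\psi(gx)}=\mathbf e\!\left(\frac{j\,(2x+m\mu,\mu)}{2K}\right).$$
Lemmas 8 and 9 now give the first identity below. Lemma 9, applied to length $N/m$ and the root of unity $1$, gives the second:
$$f_N(\zeta)=\Theta(m,j),\qquad f_{N/m}(1)=\Theta(1,0).\tag{9}$$

Define the operators underlying the Kac–Peterson modular matrices [KP]:
$$\mathsf T\langle x\rangle=\mathbf e(\psi(x))\langle x\rangle,\qquad \mathsf S\langle x\rangle=\sum_{y\in P/KQ^\vee}\mathbf e\bigl((x,y)/K\bigr)\langle y\rangle .$$
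They are well defined and invertible, because $Q^\vee$ is even and dual to $P$. Both commute with $W$. Moreover,
$$\mathsf TE_{a,b}=E_{a,a+b}\mathsf T,\qquad \mathsf SE_{a,b}=E_{-b,a}\mathsf S.$$
The first relation follows from $\psi(x+a\mu)-\psi(x)=a(2x+a\mu,\mu)/2K$. For the second, apply either side to $\langle x\rangle$. In both cases the coefficient of $\langle y\rangle$ is
$$\sum_\mu\nu(\mu)\,\mathbf e\!\left(\frac{2(x,y)+2b(x,\mu)+2a(y,\mu)+ab|\mu|^2}{2K}\right).$$

Thus $\Theta(a,b)=\Theta(a,a+b)=\Theta(-b,a)$. These substitutions generate $SL_2(\mathbb Z)$, which acts transitively on coprime pairs. So $\Theta(m,j)=\Theta(1,0)$, and (9) proves Theorem 3. $\square$
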